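\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}

\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calY}{{\mathcal Y}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Inside-Outside Duality]{Inside-Outside Duality for Arbitrary Compact Obstacles and the Rate of Approach of the Eigenphases}
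\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inside-outside duality of Doron and Smilansky, in the form established by Eckmann and Pillet for piecewise smooth planar domains, asserts that $k_0^2$ is an $m$-fold Dirichlet eigenvalue of the interior of an obstacle precisely when $m$ eigenphases of the scattering matrix $S(k)$ converge to $2\pi$ as $k\uparrow k_0$. We determine all compact obstacles $K\subset\bbR^d$, $d\ge2$, with connected complement for which this is true. It holds for every such obstacle in the plane, and it fails for the closure of a suitable domain in each dimension $d\ge3$. In all cases the eigenphases detect, with multiplicities, the eigenvalues of the Dirichlet integral on the functions in $H^1(\bbR^d)$ supported in $K$.

We also determine how fast the eigenphases approach $2\pi$. Their slopes always exist and are given by an explicit $m\times m$ matrix. For a simple eigenvalue we prove two-sided bounds in terms of the cost of approximating the eigenfunction by Herglotz waves. At the ground state of a polygon with an angle not of the form $\pi/n$, the approach is stretched exponential or faster.
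\end{abstract}

\maketitle

\section{Introduction}\label{s1}

We begin with some conventions. Throughout, $d\ge2$, the Fourier transform is unitary, and $H^s=H^s(\bbR^d)$ carries the norm $\|(1+|\xi|^2)^{s/2}\widehat f\,\|_{L^2}$. Scalar products are linear in the second argument, and $\langle\varphi,f\rangle$ extends the pairing $\int\overline\varphi f\,dx$ to distributions. For a self-adjoint operator or Hermitian form $Q$, the symbol $n_-(Q)$ stands for the largest dimension of a subspace on which $Q$ is negative definite. Eigenvalues are always counted with multiplicity.

Let $K\subset\bbR^d$ be compact with connected complement, let $\Omega$ be its interior, and let $S(k)$, $k>0$, be the scattering matrix of the Dirichlet Laplacian in $\bbR^d\setminus K$ at energy $k^2$. We write the eigenvalues of $S(k)$ other than $1$ as $e^{-i\theta}$, $\theta\in(0,2\pi)$, call the numbers $\theta$ the \emph{eigenphases}, and put
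\begin{equation}\label{1.1}
\nu(k,\theta)=\#\{\text{eigenphases of $S(k)$ in }(\theta,2\pi)\}.
\end{equation}
We say that \emph{exactly $m$ eigenphases reach $2\pi$ at $k_0$} if, for each $\theta$ sufficiently close to $2\pi$, one has $\nu(k,\theta)=m$ for all $k<k_0$ sufficiently close to $k_0$. Inside-outside duality is the following assertion.

\medskip
\noindent(D)\quad\emph{For every $k_0>0$, the number of eigenphases which reach $2\pi$ at $k_0$ equals the multiplicity of $k_0^2$ as a Dirichlet eigenvalue of $\Omega$.}
\medskip

This paper decides for which obstacles (D) is true and how fast the limit $2\pi$ is attained. To state the results, introduce
\begin{equation}\label{1.2}
\calY=\{u\in H^1\,|\,\supp u\subset K\}\supseteq H^1_0(\Omega).
\end{equation}
We refer to the min-max values of $\|\nabla u\|_{L^2}^2/\|u\|_{L^2}^2$ on $\calY$ as the \emph{eigenvalues of $K$}, and denote by $N(k)$ the number of them in $(0,k^2]$. Our first result (Theorem~\ref{t3.4}) is the identity
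\begin{equation}\label{1.3}
N(k)+\nu(k,\theta)=n_-\big(A(k)-\cot(\theta/2)B(k)\big),\quad k>0,\ \theta\in(0,2\pi),
\end{equation}
where $A(k)+iB(k)$ is the free resolvent, regarded as a form on the distributions in $H^{-1}$ supported in $K$. No regularity of $K$ is required. It follows that the eigenphases always detect the eigenvalues of $K$, and hence that
\begin{equation}\label{1.4}
\text{(D) holds if and only if }\ \calY=H^1_0(\Omega).
\end{equation}
Consequently (D) is true for every $K$ if $d=2$, whereas it has counterexamples for every $d\ge3$ (Theorems~\ref{t5.1} and \ref{t5.2}).

Next, let $k_0^2$ be an $m$-fold eigenvalue of $K$, and let $\theta_1(k)\le\dots\le\theta_m(k)$ be the eigenphases which reach $2\pi$ at $k_0$. Our second result (Theorem~\ref{t4.3}) reads
\begin{equation}\label{1.5}
\lim_{k\uparrow k_0}\frac{2\pi-\theta_l(k)}{k_0^2-k^2}=2d_l,\quad 1\le l\le m.
\end{equation}
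Here $d_1\ge\dots\ge d_m\ge0$ are the eigenvalues of an explicit operator on the eigenspace, whose rank is $\dim\ker(S(k_0)-I)$. For $m=1$, Theorem~\ref{t4.4} bounds $2\pi-\theta_1(k)$ from both sides, also when $d_1=0$. As a consequence, a lower bound by a power of $k_0-k$ forces the eigenfunction to extend to an entire function. At the lowest eigenvalue of a polygon with an angle not of the form $\pi/n$, $n\in\bbN$, one even has
\begin{equation}\label{1.6}
2\pi-\theta_1(k)\le\exp\big(-(k_0^2-k^2)^{-\gamma}\big)
\end{equation}
for some $\gamma>0$ and all $k<k_0$ close to $k_0$ (Corollaries~\ref{c5.4} and \ref{c5.5}).

Section~\ref{s2} contains an abstract counting formula for eigenphases. In Section~\ref{s3} we apply it to obstacles and prove \eqref{1.3}. Section~\ref{s4} is concerned with the rate of approach. Section~\ref{s5} derives \eqref{1.4}, \eqref{1.6}, and an exact formula for the scattering phase of an arbitrary obstacle.

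We close with earlier work. The duality was proposed by Doron and Smilansky \cite{DS92} as a quantization rule for billiards. Eckmann and Pillet \cite{EP95} showed that $1$ need not be an eigenvalue of $S(k_0)$, and proved (D) for a class of planar domains with piecewise $C^2$ boundary. The convergence of the eigenphases was studied numerically in \cite{DEPSU95}. In inverse scattering, the duality has been extended to inhomogeneous media and to three-dimensional Lipschitz obstacles \cite{KL13}, \cite{LP14}. Thus, for regular obstacles the qualitative statement is known. What we believe to be new is the treatment of all compact sets with multiplicities, the classification \eqref{1.4}, and the results on the rate, the latter also for smooth obstacles. Only the Dirichlet condition is considered.

Three ingredients are borrowed. Counting eigenphases by the index of $A+tB$ is due to Pushnitski \cite{Pu01}. The average of this index over $t$ is treated by Gesztesy and Makarov \cite{GM00}. The formulation of scattering by a rough set as an equation in $H^{-1}$ appears in Caetano et al.\ \cite{CCC25}.

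\section{Eigenphases and Negative Indices}\label{s2}

In this section we work under the following assumption.

\begin{hypothesis}\label{h2.1}
Let $\calX$ and $\calG$ be Hilbert spaces. Assume that $A=A^*$ is an operator in $\calX$ with $A-I$ compact, that $\Gamma\colon\calX\to\calG$ is compact, and that $\ker A\cap\ker\Gamma=\{0\}$. Put $B=\Gamma^*\Gamma$ and $T=A+iB$.
\end{hypothesis}

If $T\varphi=0$, then $\|\Gamma\varphi\|^2=\Im(\varphi,T\varphi)=0$, hence $A\varphi=0$ and $\varphi=0$. By the Fredholm alternative $T$ is boundedly invertible, and we may define
\begin{equation}\label{2.1}
S=I-2i\,\Gamma T^{-1}\Gamma^* .
\end{equation}
The compact operator $F=\Gamma T^{-1}\Gamma^*$ satisfies $F-F^*=-2iF^*F$, so $S$ is unitary. Let $\nu(\theta)$ be the number of its eigenphases in $(\theta,2\pi)$. We shall always relate $\theta\in(0,2\pi)$ and $t\in\bbR$ by the increasing bijection
\begin{equation}\label{2.2}
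t=-\cot(\theta/2),\quad\text{that is,}\quad e^{-i\theta}=(t+i)/(t-i).
\end{equation}

\begin{lemma}\label{l2.2}
Assume Hypothesis~\ref{h2.1}. Then $\Gamma$ maps $\ker(A+tB)$ bijectively onto $\ker(S-e^{-i\theta})$.
\end{lemma}

\begin{proof}
Let $(A+tB)\varphi=0$ and $g=(i-t)\Gamma\varphi$. Then $T\varphi=\Gamma^*g$, so that $Sg=g-2i\Gamma\varphi=e^{-i\theta}g$. If $g=0$, then $T\varphi=0$ and $\varphi=0$. Conversely, let $Sg=e^{-i\theta}g$ and $\varphi=T^{-1}\Gamma^*g$. Then $2i\Gamma\varphi=(1-e^{-i\theta})g$, that is, $g=(i-t)\Gamma\varphi$. Hence $T\varphi=(i-t)B\varphi$, which means $(A+tB)\varphi=0$.
\end{proof}

\begin{lemma}\label{l2.3}
Assume Hypothesis~\ref{h2.1}, and let $n_0$ be the largest dimension of a subspace of $\ker\Gamma$ on which $(\varphi,A\varphi)\le0$.\\
(i) One has $\lim_{t\to\infty}n_-(A+tB)=n_0$.\\
(ii) If $\calM\subset\calX$ is a closed subspace with $\calM\cap\ker\Gamma=\{0\}$, then there exist $t_0,c>0$ such that $(\varphi,(A+t_0B)\varphi)\ge c\|\varphi\|^2$ for $\varphi\in\calM$.
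\end{lemma}

\begin{proof}
Suppose that $\|\varphi_n\|=1$, $t_n\to\infty$, $\limsup_n(\varphi_n,(A+t_nB)\varphi_n)\le0$, and $\varphi_n\to\varphi$ weakly. Then $\Gamma\varphi_n\to0$, and compactness of $A-I$ gives $(\varphi,(A-I)\varphi)\le-1$. Since $\|\varphi\|\le1$, we obtain
\begin{equation}\label{2.3}
\varphi\ne0,\quad\Gamma\varphi=0,\quad(\varphi,A\varphi)\le0 .
\end{equation}
This proves (ii) by contradiction.

The function $n_-(A+tB)$ is finite and nonincreasing. Call its limit $p$. Choose $t_n\to\infty$ and isometries $U_n\colon\bbC^p\to\calX$ such that $A+t_nB$ is negative on the range of $U_n$. Along a subsequence $U_n\to U$ weakly, and \eqref{2.3} applies to $Uz$ for each unit vector $z\in\bbC^p$. Thus $p\le n_0$. On the other hand, by Lemma~\ref{l2.2} the operator $A+tB$ is invertible for all but countably many $t$. For such $t$, every subspace on which $A+tB$ is nonpositive has dimension at most $n_-(A+tB)$. Hence $n_0\le p$.
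\end{proof}

\begin{theorem}\label{t2.4}
Assume Hypothesis~\ref{h2.1}. Then
\begin{equation}\label{2.4}
n_-(A+tB)=n_0+\nu(\theta),\quad\theta\in(0,2\pi).
\end{equation}
In particular, the eigenphases do not accumulate at $2\pi$.
\end{theorem}

\begin{proof}
The min-max values of $A+tB$ are continuous and nondecreasing in $t$, and those below $1$ are eigenvalues. By Lemma~\ref{l2.2}, none of them vanishes on an interval, so each has at most one zero. Consequently, for $t<t'$,
\[
n_-(A+tB)-n_-(A+t'B)=\sum_{s\in(t,t']}\dim\ker(A+sB).
\]
Now let $t'\to\infty$ and apply Lemmas~\ref{l2.2} and \ref{l2.3}\,(i).
\end{proof}

\section{The Duality Theorem}\label{s3}

The next assumption is in force for the rest of the paper.

\begin{hypothesis}\label{h3.1}
The set $K\subset\bbR^d$, $d\ge2$, is compact and $\bbR^d\setminus K$ is connected.
\end{hypothesis}

Let $\calY$ be given by \eqref{1.2}, and put
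\[
\calX=\{\varphi\in H^{-1}\,|\,\supp\varphi\subset K\},\quad\calG=L^2(S^{d-1}).
\]
For $f\in H^1_{\rm loc}$, define $jf\in\calX$ by $(\varphi,jf)_\calX=\langle\varphi,f\rangle$, $\varphi\in\calX$. The space $\calX$ is the annihilator of $C_0^\infty(\bbR^d\setminus K)$. Therefore $jf=0$ means that $f$ belongs locally to $H^1_0(\bbR^d\setminus K)$, which is the Dirichlet condition for the exterior problem. We shall use
\begin{equation}\label{3.1}
\|f\|_{L^2(K)}\le\|jf\|_\calX,\qquad ju=(-\Delta+1)u,\quad u\in\calY .
\end{equation}
The inequality follows by testing with $\varphi=f\chi_K$. The identity shows that $j$ is isometric on $\calY$, so $j\calY$ is closed.

Let $R_\pm(k)=(-\Delta-k^2\mp i0)^{-1}$ and $c_k=(\pi k^{d-2}/2)^{1/2}$. For $\varphi\in\calX$ and $g\in\calG$ we set
\begin{align}
&T(k)\varphi=jR_+(k)\varphi,\qquad(\Gamma(k)\varphi)(\omega)=c_k\widehat\varphi(k\omega),\label{3.2}\\
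&w_{k,g}(x)=c_k(2\pi)^{-d/2}\int_{S^{d-1}}g(\omega)e^{ik\omega\cdot x}\,d\omega .\label{3.3}
\end{align}
The function $w_{k,g}$ is the \emph{Herglotz wave} with density $g$. From the definitions and the Sokhotski formula,
\begin{equation}\label{3.4}
\Gamma(k)^*g=jw_{k,g},\qquad(R_+(k)-R_-(k))\varphi=2i\,w_{k,\Gamma(k)\varphi}.
\end{equation}
Hence $T(k)=A(k)+iB(k)$, with $A(k)=A(k)^*$ and $B(k)=\Gamma(k)^*\Gamma(k)$.

\begin{lemma}\label{l3.2}
The operator $T(k)-I$ is compact, and it is continuously differentiable in $k>0$ in operator norm. The operator $\Gamma(k)$ is Hilbert--Schmidt, and it is continuously differentiable in $k>0$ in the Hilbert--Schmidt norm.
\end{lemma}

\begin{proof}
Restrict $k$ to a compact interval, and choose a radial $\beta\in C_0^\infty(\bbR^d\setminus\{0\})$ which equals $1$ near all the spheres $|\xi|=k$. Since $j(-\Delta+1)^{-1}\varphi=\varphi$, the operator $T(k)-I$ is $j$ composed with the Fourier multiplier
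\[
\frac{\beta(\xi)}{|\xi|^2-k^2-i0}+\bigg(\frac{1-\beta(\xi)}{|\xi|^2-k^2}-\frac1{|\xi|^2+1}\bigg).
\]
The first term is convolution with a function which is smooth in $(x,k)$. The second term and its $k$-derivatives are bounded by $C(1+|\xi|)^{-4}$. Thus both map $\calX$ into $H^3_{\rm loc}$, smoothly in $k$, and $j$ is compact on $H^3_{\rm loc}$. For the second assertion, observe that $(\Gamma(k)\varphi)(\omega)=c_k(2\pi)^{-d/2}(je^{ik\omega\cdot x},\varphi)_\calX$, and that $je^{ik\omega\cdot x}\in\calX$ depends smoothly on $(k,\omega)$.
\end{proof}

For $u,v\in\calY$, put $L_ku=(-\Delta-k^2)u\in\calX$ and
\[
q_k(u,v)=\langle L_ku,v\rangle=(\nabla u,\nabla v)_{L^2}-k^2(u,v)_{L^2}.
\]
As $\calY$ is compactly embedded in $L^2$, the eigenvalues of $K$ form a discrete set, which is empty if $\calY=\{0\}$. The eigenspace at $k^2$ consists of those $e\in\calY$ for which $q_k(\cdot,e)=0$.

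\begin{lemma}\label{l3.3}
The map $L_k$ is a bijection from $\calY$ onto $\ker\Gamma(k)$, and
\begin{equation}\label{3.5}
A(k)L_ku=ju,\quad u\in\calY .
\end{equation}
The pair $(A(k),\Gamma(k))$ satisfies Hypothesis~\ref{h2.1}, with $n_0=N(k)$.
\end{lemma}

\begin{proof}
For $u\in\calY$, the Fourier transform of $L_ku$ is $(|\xi|^2-k^2)\widehat u$, with $\widehat u$ entire. Hence $\Gamma(k)L_ku=0$ and $R_+(k)L_ku=u$. This gives \eqref{3.5} and the injectivity of $L_k$.

Conversely, let $\Gamma(k)\varphi=0$. Then the outgoing solution $u=R_+(k)\varphi$ has vanishing far field. By Rellich's lemma it vanishes outside a ball. It is real analytic in the connected set $\bbR^d\setminus K$, so it vanishes there. Thus $u\in\calY$ and $\varphi=L_ku$.

If in addition $A(k)\varphi=0$, then $ju=0$, and so $u=0$ by \eqref{3.1}. Together with Lemma~\ref{l3.2}, this verifies Hypothesis~\ref{h2.1}. Finally, $(L_ku,A(k)L_ku)=q_k(u,u)$ by \eqref{3.5}, and hence $n_0=N(k)$.
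\end{proof}

The scattering solution with incident wave $w_{k,g}$ is $f=w_{k,g}-R_+(k)\varphi$, where $\varphi\in\calX$ is determined by $jf=0$, that is, $\varphi=T(k)^{-1}\Gamma(k)^*g$. By \eqref{3.4} one also has $f=w_{k,\tilde g}-R_-(k)\varphi$, with $\tilde g=g-2i\Gamma(k)\varphi$. Thus $f$ has the incoming part of $w_{k,g}$ and the outgoing part of $w_{k,\tilde g}$. The scattering matrix $g\mapsto\tilde g$ is therefore
\[
S(k)=I-2i\,\Gamma(k)T(k)^{-1}\Gamma(k)^*,
\]
in agreement with \eqref{2.1}.

\begin{theorem}\label{t3.4}
Assume Hypothesis~\ref{h3.1}. Then \eqref{1.3} holds. If $k_0^2$ is an eigenvalue of $K$ of multiplicity $m\ge0$, then exactly $m$ eigenphases reach $2\pi$ at $k_0$. No eigenphase converges to $2\pi$ as $k\downarrow k_0$.
\end{theorem}

\begin{proof}
Formula \eqref{1.3} follows from Theorem~\ref{t2.4} and Lemma~\ref{l3.3}. Choose $\theta_0$ such that $S(k_0)$ has no eigenphase in $[\theta_0,2\pi)$, and fix $\theta\in[\theta_0,2\pi)$. By Lemma~\ref{l2.2}, the operator $A(k_0)+tB(k_0)$ is invertible, and by \eqref{1.3} its negative index is $N(k_0)$. By Lemma~\ref{l3.2} this index is the same for all $k$ near $k_0$. For such $k$, \eqref{1.3} yields
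\[
\nu(k,\theta)=N(k_0)-N(k).
\]
The right-hand side equals $m$ for $k<k_0$ and $0$ for $k\ge k_0$, provided $k$ is close to $k_0$.
\end{proof}

\section{The Rate of Approach}\label{s4}

Fix an eigenvalue $k_0^2$ of $K$ of multiplicity $m\ge1$, and let $\calE\subset\calY$ be its eigenspace. We equip $\calE$ with the $L^2$-norm, and regard it also as a subspace of $\calX$. Note that $K$ has positive measure, since $\calY\neq\{0\}$. In this section $k<k_0$ is close to $k_0$, and
\[
\delta=k_0^2-k^2>0 .
\]
We abbreviate $A=A(k)$, $B=B(k)$, $\Gamma=\Gamma(k)$, and $\Gamma_0=\Gamma(k_0)$. The letters $c,C$ denote positive constants which do not depend on $k$ and $t$. Introduce
\[
Q_t(\varphi)=(\varphi,(A+tB)\varphi),\qquad\calX_1=(j\calY)^\perp=\{\varphi\in\calX\,|\,\langle u,\varphi\rangle=0\text{ for all }u\in\calY\}.
\]
Lemma~\ref{l3.3} shows that $\calX_1\cap\ker\Gamma_0=L_{k_0}\calE$. Let $\calX_2$ be the orthogonal complement of $L_{k_0}\calE$ in $\calX_1$.

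\begin{lemma}\label{l4.1}
One has $\ker(A+tB)\subset\calX_1$ and $\nu(k,\theta)=n_-(Q_t|_{\calX_1})$.
\end{lemma}

\begin{proof}
By \eqref{3.5},
\begin{equation}\label{4.1}
(L_ku,(A+tB)\varphi)=\langle u,\varphi\rangle,\quad u\in\calY,\ \varphi\in\calX .
\end{equation}
This proves the inclusion, and it shows that $L_k\calY$ and $\calX_1$ are orthogonal with respect to $Q_t$. Since $k^2$ is not an eigenvalue of $K$, for each $\varphi\in\calX$ there is a unique $v\in\calY$ with $q_k(u,v)=\langle u,\varphi\rangle$ for all $u\in\calY$. Thus $\calX$ is the direct sum of $L_k\calY$ and $\calX_1$, and $n_-(Q_t)=N(k)+n_-(Q_t|_{\calX_1})$. It remains to compare with \eqref{1.3}.
\end{proof}

Each $\varphi\in\calX_1$ has a unique decomposition
\begin{equation}\label{4.2}
\varphi=L_{k_0}e+\psi=L_ke+\rho,\qquad e\in\calE,\quad\psi\in\calX_2,\quad\rho=\psi-\delta e .
\end{equation}

\begin{lemma}\label{l4.2}
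In the notation \eqref{4.2}, one has $\Gamma\varphi=\Gamma\rho$, $\langle e,\rho\rangle=-\delta\|e\|^2$, and
\begin{equation}\label{4.3}
Q_t(\varphi)=Q_t(\rho)-\delta\|e\|^2 .
\end{equation}
Moreover, there is a $t_0$ such that, for small $\delta$ and $t\ge t_0$, the inequality $Q_t(\varphi)\le0$ implies
\begin{equation}\label{4.4}
c\|\rho\|^2+(t-t_0)\|\Gamma\rho\|^2\le\delta(1+C\delta)\|e\|^2 .
\end{equation}
In particular, $e\ne0$ whenever $Q_t(\varphi)\le0$ and $\varphi\ne0$.
\end{lemma}

\begin{proof}
The first two identities follow from $\Gamma L_ke=0$ and $\langle e,\psi\rangle=0$. By \eqref{4.1},
\[
Q_t(\varphi)=q_k(e,e)+2\Re\langle e,\rho\rangle+Q_t(\rho),
\]
and $q_k(e,e)=\delta\|e\|^2$. This proves \eqref{4.3}. Next, apply Lemma~\ref{l2.3}\,(ii) at $k_0$ with $\calM=\calX_2$. By Lemma~\ref{l3.2}, the resulting bound $Q_{t_0}(\psi)\ge c\|\psi\|^2$ persists for small $\delta$, with a smaller $c$. Since $\|\rho-\psi\|_\calX\le\delta\|e\|$, we get, after decreasing $c$ once more,
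\[
Q_{t_0}(\rho)\ge c\|\rho\|^2-C\delta^2\|e\|^2 .
\]
Together with \eqref{4.3} and $Q_t=Q_{t_0}+(t-t_0)\|\Gamma\cdot\|^2$, this gives \eqref{4.4}.
\end{proof}

We now define the operator which governs the slopes. By \eqref{2.1} and Lemma~\ref{l3.3}, $S(k_0)g=g$ if and only if $\Gamma_0^*g$ lies in $T(k_0)\ker\Gamma_0=j\calY$. Hence
\begin{equation}\label{4.5}
\calG_0:=\ker(S(k_0)-I)=(\Gamma_0\calX_1)^\perp=(\Gamma_0\calX_2)^\perp .
\end{equation}
For $g\in\calG_0$, let $Jg\in\calY$ be the function with $jJg=jw_{k_0,g}$. Then
\[
q_{k_0}(u,Jg)=(L_{k_0}u,\Gamma_0^*g)=0,\quad u\in\calY,
\]
so $J$ maps $\calG_0$ into $\calE$. Its range consists of the eigenfunctions which agree on $K$ with a Herglotz wave. The map $J$ is injective, because a nonzero real analytic function cannot vanish almost everywhere on $K$.

\begin{theorem}\label{t4.3}
Let $d_1\ge\dots\ge d_m\ge0$ be the eigenvalues of the operator $D=JJ^*$ in $\calE$. Then \eqref{1.5} holds, and $\rank D=\dim\ker(S(k_0)-I)$.
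\end{theorem}

\begin{proof}
The assertion on the rank follows from the injectivity of $J$. For $e\in\calE$ and $g\in\calG_0$ one has $(\Gamma_0e,g)=\langle e,w_{k_0,g}\rangle=(e,Jg)$. So $J^*e$ is the projection of $\Gamma_0e$ onto $\calG_0$, and \eqref{4.5} gives
\begin{equation}\label{4.6}
(e,De)=\dist(\Gamma_0e,\Gamma_0\calX_2)^2 .
\end{equation}
Fix $\tau>0$ with $\tau d_l\ne1$ for all $l$. Let $p$ be the number of $l$ with $\tau d_l<1$, and put $t=\tau/\delta$. We claim that
\begin{equation}\label{4.7}
n_-(Q_t|_{\calX_1})=p\quad\text{for small }\delta .
\end{equation}

Let $\calE_\tau$ be the $p$-dimensional spectral subspace of $D$ for $[0,1/\tau)$. By \eqref{4.6} there is a linear map $Z\colon\calE_\tau\to\calX_2$ such that $\tau\|\Gamma_0(Ze-e)\|^2<\|e\|^2$ for $e\ne0$. For $\varphi=L_{k_0}e+\delta Ze$, formula \eqref{4.3} becomes
\[
\delta^{-1}Q_t(\varphi)=\delta(Ze-e,A(Ze-e))+\tau\|\Gamma(Ze-e)\|^2-\|e\|^2 .
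\]
This is negative definite on $\calE_\tau$ for small $\delta$. Hence the index in \eqref{4.7} is at least $p$.

Conversely, let $\varphi\in\calX_1$ and $Q_t(\varphi)\le0$. By \eqref{4.4},
\[
\|\rho\|\le C\delta^{1/2}\|e\|,\qquad\tau\|\Gamma\rho\|^2\le(1+C\delta)\delta^2\|e\|^2,
\]
where the constants may now depend on $\tau$. Since $\|\Gamma-\Gamma_0\|\le C\delta$ and $\rho/\delta+e\in\calX_2$, formula \eqref{4.6} yields
\[
(e,De)^{1/2}\le\delta^{-1}\|\Gamma_0\rho\|\le(\tau^{-1/2}+C\delta^{1/2})\|e\| .
\]
The map $\varphi\mapsto e$ is injective on every subspace on which $Q_t\le0$. For small $\delta$, such a subspace therefore has dimension at most $p$. This proves \eqref{4.7}.

Put $t_l=-\cot(\theta_l(k)/2)$. By Lemma~\ref{l4.1} and \eqref{4.7}, for small $\delta$ exactly $p$ of the numbers $\delta t_1\le\dots\le\delta t_m$ exceed $\tau$. As $\tau$ is arbitrary outside a finite set, $\delta t_l\to1/d_l\in(0,\infty]$. Since $t_l(2\pi-\theta_l(k))\to2$, we arrive at \eqref{1.5}.
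\end{proof}

For a simple eigenvalue one can say more. Let $e$ be a normalized eigenfunction, and define the cost of approximating it with accuracy $\eta>0$ by
\[
M(k,\eta)=\inf\big\{\|g\|^2\,\big|\,g\in\calG,\ \|j(w_{k,g}-e)\|_\calX\le\eta\big\},\qquad\inf\emptyset=\infty .
\]

\begin{theorem}\label{t4.4}
Assume $m=1$. There are constants $c_0,C_0>0$ such that, for small $\delta$,
\begin{equation}\label{4.8}
\frac{\delta}{8M(k,c_0\delta^{1/2})}\le2\pi-\theta_1(k)\le\frac{4\delta}{M(k,C_0\delta^{1/2})}.
\end{equation}
More precisely, $S(k)$ has an eigenvector $g_k$ with eigenphase $\theta_1(k)$ such that
\begin{equation}\label{4.9}
\|j(w_{k,g_k}-e)\|_\calX\le C_0\delta^{1/2},\qquad\|g_k\|^2\le\frac{4\delta}{2\pi-\theta_1(k)}.
\end{equation}
\end{theorem}

\begin{proof}
Let $t=-\cot(\theta_1(k)/2)$. Then $t\to\infty$, and $1/t\le2\pi-\theta_1(k)\le2/t$ for small $\delta$. Choose $0\ne\varphi\in\ker(A+tB)$. By Lemmas~\ref{l4.1} and \ref{l4.2}, we may normalize it so that $\varphi=L_ke+\rho$, and then
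\begin{equation}\label{4.10}
\|\rho\|\le C_1\delta^{1/2},\qquad t\|\Gamma\rho\|^2\le2\delta .
\end{equation}
By Lemma~\ref{l2.2}, $g_k=-t\Gamma\varphi=-t\Gamma\rho$ is an eigenvector of $S(k)$. It satisfies $\|g_k\|^2\le2t\delta$ and
\[
jw_{k,g_k}=-tB\varphi=A\varphi=je+A\rho .
\]
This proves \eqref{4.9}, and with it the upper bound in \eqref{4.8}.

For the lower bound, put $c_0=1/(2C_1)$, and let $g$ satisfy $\|\Gamma^*g-je\|\le c_0\delta^{1/2}$. By Lemma~\ref{l4.2} and \eqref{4.10},
\[
\delta=|(je,\rho)|\le\|g\|\,\|\Gamma\rho\|+c_0\delta^{1/2}\|\rho\|\le\|g\|(2\delta/t)^{1/2}+\delta/2 .
\]
Hence $t\delta\le8\|g\|^2$, as required.
\end{proof}

\section{Applications}\label{s5}

We first return to the assertion (D). Recall that $\Omega$ is the interior of $K$.

\begin{theorem}\label{t5.1}
Assume Hypothesis~\ref{h3.1}. Then (D) holds if and only if $\calY=H^1_0(\Omega)$. If $d=2$, then (D) always holds.
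\end{theorem}

\begin{proof}
By Theorem~\ref{t3.4}, (D) means that $K$ and $\Omega$ have the same eigenvalues with the same multiplicities. This is clear if $\calY=H^1_0(\Omega)$. Conversely, suppose that the eigenvalues agree, and let $e_1,e_2,\dots$ be the orthonormal Dirichlet eigenfunctions of $\Omega$, ordered by increasing eigenvalue. By induction, $e_n$ minimizes the Rayleigh quotient among all elements of $\calY$ orthogonal to $e_1,\dots,e_{n-1}$. So the $e_n$ form a complete system of eigenfunctions of $K$, and their span is dense in $\calY$. Thus $\calY=H^1_0(\Omega)$.

For $d=2$, the equality $\calY=H^1_0(\Omega)$ is a classical fact of potential theory, and we recall the argument. The quasicontinuous representative of $u\in\calY$ vanishes quasi-everywhere on $\bbR^2\setminus K$, and it is finely continuous quasi-everywhere \cite[Ch.~6]{AH96}. A connected planar set with more than one point is non-thin at each point of its closure \cite[Sect.~3.8]{Ra95}, and removing a polar set does not affect this. Hence $u=0$ quasi-everywhere on $\partial K$. An element of $H^1$ which vanishes quasi-everywhere outside $\Omega$ belongs to $H^1_0(\Omega)$ \cite[Sect.~9.1]{AH96}.
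\end{proof}

The condition $\calY=H^1_0(\Omega)$ is a form of stability of the Dirichlet problem, and its failure in space goes back to Keldysh \cite{Ke41}. The following simple example suffices here.

\begin{theorem}\label{t5.2}
For every $d\ge3$ there is a bounded connected open set $\Omega\subset\bbR^d$, equal to the interior of its closure $K$, such that $\bbR^d\setminus K$ is connected and (D) fails.
\end{theorem}

\begin{proof}
Write $x=(x_1,x')$, and let $F=[-1/2,1/2]^{d-2}\times\{0\}\subset\bbR^{d-1}$. Choose distinct points $a_n\in(-1,1)^{d-2}\times(0,1)$ whose set of accumulation points is $F$. Let $\varepsilon>0$. Points have zero capacity in $\bbR^{d-1}$, so there are $0\le\eta_n\in C_0^\infty(\bbR^{d-1})$ with $\eta_n=1$ near $a_n$ and $\|\eta_n\|_{H^1(\bbR^{d-1})}\le\varepsilon2^{-n}$. Choose open balls $D_n$ centered at $a_n$, with radii tending to $0$ and with pairwise disjoint closures in $(-1,1)^{d-2}\times(0,1)$, such that $\eta_n=1$ on $D_n$. Put
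\[
K=[-1,1]^d\setminus\bigcup_{n}\big((0,\infty)\times D_n\big).
\]
The complement of $K$ is connected. The interior of $K$ is
\[
\Omega=(-1,1)^d\setminus\Big([0,1)\times\Big(F\cup\bigcup_n\overline{D_n}\Big)\Big),
\]
and $\overline\Omega=K$. Each point of $\Omega$ is joined to the half cube $x_1<0$ by a segment in $\Omega$, so $\Omega$ is connected.

Fix $\zeta\in C_0^\infty((-1,1)^d)$ which does not vanish identically on the hypersurface $\Sigma=(0,1)\times F$, and let
\[
u(x)=\zeta(x)\Big(1-\min\Big\{1,\sum_n\eta_n(x')\Big\}\Big).
\]
Then $u\in\calY$ and $\|u-\zeta\|_{H^1}\le C\varepsilon$. For small $\varepsilon$ the trace of $u$ on $\Sigma$ is nonzero, whereas all elements of $H^1_0(\Omega)$ have zero trace on $\Sigma$. Now apply Theorem~\ref{t5.1}.
\end{proof}

Averaging \eqref{1.3} over $\theta$ relates the counting function to the scattering phase. For piecewise smooth planar obstacles, relations of this kind are due to Eckmann and Pillet \cite{EP97}.

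\begin{corollary}\label{c5.3}
Assume Hypothesis~\ref{h3.1}. The sum of all eigenphases $\theta$ of $S(k)$ is finite, and
\begin{equation}\label{5.1}
\sigma(k)=N(k)+\frac1{2\pi}\sum\theta
\end{equation}
is a continuous function of $k>0$ with $\det S(k)=e^{-2\pi i\sigma(k)}$. In other words, $\sigma$ is a continuous branch of the scattering phase.
\end{corollary}

\begin{proof}
We use the following result of \cite[Sects.~3, 4]{GM00}. Let $A=A^*$ with $A-I$ compact, let $B\ge0$ be of trace class, and let $A+\tau B$ be invertible for some $\tau\in\bbR$. Then
\begin{equation}\label{5.2}
\frac1\pi\int_\bbR\frac{n_-(A+tB)}{1+t^2}\,dt=\frac1\pi\tr\Im\log(A+iB)<\infty,
\end{equation}
and this quantity is continuous with respect to norm convergence of $A$ and trace norm convergence of $B$. By Lemmas~\ref{l2.2} and \ref{l3.2}, it applies to $A(k)$ and $B(k)$. Under the substitution \eqref{2.2} one has $dt/(\pi(1+t^2))=d\theta/(2\pi)$, so by \eqref{1.3} the left-hand side of \eqref{5.2} equals \eqref{5.1}. The formula for the determinant follows since $N(k)$ is an integer.
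\end{proof}

Finally, we draw two consequences from Theorem~\ref{t4.4}. Both rest on the following remark. Let $p$ be the Taylor polynomial of degree $n\ge1$ of $w_{k,g}$ at the origin, where $k_0/2\le k\le k_0$. Expanding the exponential in \eqref{3.3}, one finds for each $r>0$ a constant $C_r$ such that
\begin{equation}\label{5.3}
|w_{k,g}(x)-p(x)|\le\|g\|(C_r/n)^n,\quad|x|\le r .
\end{equation}

\begin{corollary}\label{c5.4}
Let $k_0^2$ be a simple eigenvalue of $K$ with eigenfunction $e$. Suppose that $2\pi-\theta_1(k)\ge\delta^s$ for some $s>0$ and all small $\delta$. Then $e$ agrees almost everywhere on $K$ with a solution of $(-\Delta-k_0^2)w=0$ in all of $\bbR^d$.
\end{corollary}

\begin{proof}
Let $w_l$ be the Herglotz wave in \eqref{4.9} for $\delta=2^{-l}$. Its density has norm at most $2\cdot2^{ls/2}$. By \eqref{3.1}, $\|w_l-e\|_{L^2(K)}\le C2^{-l/2}$. Fix a ball $B_r$ containing $K$ and a number $\gamma>0$. Put $f_l=w_{l+1}-w_l$, and let $p_l$ be the Taylor polynomial of $f_l$ of degree $n=\lceil\gamma l\rceil$. By \eqref{5.3}, $|f_l-p_l|\le2^{-l/2}$ on $B_r$ for large $l$. Hence $|p_l|\le C2^{-l/2}$ on a subset $E\subset K$ of measure at least $|K|/2$. The Remez inequality of \cite{BG73} states that
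\[
\sup_{B_r}|p|\le(4d|B_r|/|E|)^n\sup_E|p|
\]
for polynomials $p$ of degree at most $n$. If $\gamma$ is small enough, depending on $r$, it follows that $\sup_{B_r}|f_l|\le C2^{-l/4}$. Thus $w_l$ converges locally uniformly on $\bbR^d$, and the limit has the required properties.
\end{proof}

\begin{corollary}\label{c5.5}
Let $K\subset\bbR^2$ be a closed simple polygon with an interior angle $a$ such that $\pi/a\notin\bbN$, and let $k_0^2$ be its lowest Dirichlet eigenvalue. Then \eqref{1.6} holds for some $\gamma>0$ and all $k<k_0$ close to $k_0$.
\end{corollary}

\begin{proof}
Place the vertex at the origin, and put $\alpha=\pi/a$ and $l=\lfloor\alpha\rfloor$. In polar coordinates $(r,\phi)$, separation of variables gives $e=br^\alpha\sin(\alpha\phi)+o(r^\alpha)$, and $b\ne0$ because $e$ does not change sign. Fix a triangle $\Delta_0\subset K$ with a vertex at the origin, and let $\Delta_r=\Delta_0\cap B_r$. Since $\alpha\notin\bbN$, the function $r^\alpha\sin(\alpha\phi)$ is not a polynomial on $\Delta_r$. By scaling,
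\begin{equation}\label{5.4}
\|e-P\|_{L^2(\Delta_r)}\ge c\,r^{\alpha+1}
\end{equation}
for all small $r$ and all polynomials $P$ of degree at most $l$.

Let $g_k$ be as in \eqref{4.9}, and let $p$ be the Taylor polynomial of $w_{k,g_k}$ of degree
\[
n=\lceil\log(1+\|g_k\|)+\log(1/\delta)\rceil .
\]
By \eqref{3.1}, \eqref{4.9}, and \eqref{5.3}, $\|p-e\|_{L^2(K)}\le C\delta^{1/2}$ for small $\delta$. Markov's inequality on the convex set $\Delta_0$ \cite{Wi74} reads $\sup|\nabla p|\le Cn^2\sup|p|$. It also implies $\sup|p|\le Cn^2\|p\|_{L^2(\Delta_0)}$. Hence the derivatives of $p$ of order $l+1$ are bounded by $Cn^{2l+4}$ on $\Delta_0$. Applying \eqref{5.4} to the Taylor polynomial $P$ of $p$ of degree $l$, we obtain
\[
c\,r^{\alpha+1}\le C\delta^{1/2}+Cn^{2l+4}r^{l+2}.
\]
Choose $r=c'n^{-(2l+4)/(l+1-\alpha)}$, with $c'$ so small that the last term is at most half of the left-hand side. Then $n\ge c\,\delta^{-\gamma_0}$, where
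\[
\gamma_0=\frac{l+1-\alpha}{4(l+2)(\alpha+1)}>0 .
\]
Therefore $\|g_k\|\ge\exp(c\,\delta^{-\gamma_0})$ for small $\delta$, with a new constant $c>0$. By \eqref{4.9}, \eqref{1.6} holds for every $\gamma\in(0,\gamma_0)$.
\end{proof}

\begin{remark}
We do not claim that $\gamma_0$ is optimal. By \eqref{4.8}, finding the optimal exponent is a question about approximating the corner singularity by Herglotz waves.
\end{remark}

\end{document}
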